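# Diquark Binding, Axial Anomaly and Vector Interaction: the Threshold for a Stable Crossover in Neutral Quark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how strong the vector interaction and the anomaly-induced chiral-diquark coupling must be to free cold, charge-neutral quark matter from both the first-order transition and the chromomagnetic instability. In the mean-field Nambu–Jona-Lasinio model we derive an explicit necessary condition on the couplings. For the parameters of Kunihiro and Zhang it requires $G_V>15G_S$ when $K'=0$, and $K'/K>0.7$ when $G_V\le G_S$. The latter exceeds the value $0.55$ above which the instability was reported to vanish. The condition becomes sufficient in the limit of small diquark binding energy $B$. There the threshold is $G_V=1.417/(M_0B)$, with $M_0$ the vacuum quark mass.

## 1. Introduction

Kunihiro and Zhang [1,2] found numerically, at selected couplings, that neutral quark matter can lose both its first-order line and its chromomagnetically unstable region. Here we constrain this scenario analytically, for all values of the vector and anomaly couplings. It is enough to work at $T=0$, since a phase diagram free of both features must be free of them on that axis.

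### 1.1 Effect of the vector interaction and charge neutrality

Kitazawa et al. [3] showed that vector repulsion combined with pairing can produce a crossover at low temperature. Neutrality acts in a similar way [4], and the two together give up to four critical points [5]. The vector interaction also reduces the effective mismatch between the u and d Fermi surfaces [5].

### 1.2 Effect of the anomaly term

The six-quark coupling $K'$ strengthens u-d pairing through the strange condensate [6]. At $G_V/G_S=0.5$, the unstable region was reported to disappear for $K'/K>0.55$ [2]. This threshold comes from a numerical scan, as does the recent map of gapless domains in Ref. [7].

### 1.3 Effect of the mismatch on magnetic stability

The squared Meissner mass of the eighth gluon diverges to $-\infty$ at the onset of gapless pairing in the BCS regime [8]. The line of divergence ends at the splitting point of Son and Stephanov [9]. Kitazawa, Rischke and Shovkovy [10] found the same structure in a relativistic model at prescribed mismatch, and Sun, He and Zhuang [11] found positive squared Meissner masses in the regime of Bose-condensed diquarks.

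These works are the closest to ours. What we add is that neutrality decides on which side of the splitting point the matter passes, and that this can be converted into a bound on the couplings.

## 2. Incorporation of the stability requirement

We use the homogeneous mean-field equations of Ref. [2], with $G_V,K'\ge0$ and a three-momentum cutoff $\Lambda$. As in that work, only u-d pairs are kept, $M_u=M_d=M$, and $\mu_8=0$.

Write $\phi=-\langle\bar uu\rangle$ and $\phi_s=-\langle\bar ss\rangle$, and let $s$ be the diquark condensate. Then

$$M=m+(4G_S+2K\phi_s)\phi,\qquad M_s=m_s+4G_S\phi_s+2K\phi^2+\tfrac14K's^2, \tag{2.1}$$

$$\Delta=2Hs,\qquad H=G_D+\tfrac14K'\phi_s .$$

Let $\nu\mp\delta$ be the dynamical chemical potentials of the u and d quarks. Put $n_i=3\pi^2\rho_i$ and $\gamma=4G_V/3\pi^2$. Without a strange Fermi sea, $\beta$-equilibrium and neutrality read

$$\mu_e=2\delta+\gamma(n_d-n_u),\qquad 2n_u-n_d=3\mu_e^3. \tag{2.2}$$

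We also set $E=\sqrt{p^2+M^2}$, $\xi_\pm=E\pm\nu$, $R_\pm=\sqrt{\xi_\pm^2+\Delta^2}$ and $c_\pm=\xi_\pm/R_\pm$.

A *stable crossover* will mean a family of $T=0$ solutions, continuous in $\mu\in[0,\mu_1]$, with the following properties.

- It starts from the vacuum and ends in the gapped BCS regime, $\nu>M$ and $|\delta|<\Delta$.
- The masses are positive, the Fermi momenta lie below $\Lambda$, and there is no strange Fermi sea.
- The squared Meissner mass $m_8^2$ is nowhere negative.

### 2.1 Passage through $\nu=M$

**(A)** *Every stable crossover contains a state with $\nu=M$ and $0<\delta\le\Delta$. At this state*

$$I(M,\Delta)\equiv\int_0^\Lambda p^2\Big(\frac1{R_-}+\frac1{R_+}\Big)dp=\frac{\pi^2}{4H}, \tag{2.3}$$

$$N(M,\Delta)\equiv\int_0^\Lambda p^2(c_+-c_-)\,dp\le\frac{P_\Delta^3}{3}+(2\Delta+\gamma P_\Delta^3)^3,\qquad P_\Delta^2=\Delta(2M+\Delta). \tag{2.4}$$

To show this we use the one-loop current correlator of the paired quarks [10]. With $v=p/E$, $t_\pm=\theta(R_\pm-|\delta|)$ and $\zeta=(\Delta^2-\xi_+\xi_-)/R_+R_-$, it gives

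$$m_8^2\propto-\int_0^\Lambda p^2dp\,\Big\{\frac{v^2}{3}\sum_\pm\frac{dt_\pm}{dR_\pm}+\Big(1-\frac{v^2}3\Big)\Big[(1+\zeta)\frac{t_+-t_-}{R_+-R_-}+(1-\zeta)\frac{t_++t_-}{R_++R_-}\Big]\Big\},$$

up to a bounded subtraction. Near a point with $\nu>M$ and $|\delta|=\Delta>0$, the square bracket is bounded. On the gapless side, therefore,

$$m_8^2\propto-\frac{|\delta|}{3\sqrt{\delta^2-\Delta^2}}\sum_{i=1,2}\frac{p_i^3}{E(p_i)}+O(1)\;\longrightarrow\;-\infty, \tag{2.5}$$

where $p_1,p_2$ are the roots of $R_-=|\delta|$.

Let $\mu_*$ be the supremum of those $\mu<\mu_1$ at which $\nu\le M$ or $|\delta|>\Delta$. By continuity, $\nu\ge M$ and $|\delta|\le\Delta$ at $\mu_*$.

Suppose that $\nu>M$ there. Then $\mu_*$ is a limit of gapless states, so $|\delta|=\Delta$. Equation (2.5) excludes $\Delta>0$. If $\Delta=\delta=0$, then $n_u=n_d>0$ and $\mu_e=0$, which violates (2.2). Hence $\nu=M$ at $\mu_*$.

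Suppose next that $\Delta=0$ at $\mu_*$. As $\mu\downarrow\mu_*$, both $\eta=2M(\nu-M)$ and $d=2M\Delta$ tend to zero. Put $\ell^2=\eta+d$ and $z_+=\max(z,0)$. Since $|\delta|\le\Delta$, an integration by parts in the density of paired quarks gives

$$2n_u-n_d\ge\int_{-1}^1\Big(\eta+\frac{c\,d}{\sqrt{1-c^2}}\Big)_+^{3/2}dc-(\eta+d)^{3/2}+o(\ell^3). \tag{2.6}$$

The subtracted term bounds the contribution of the unpaired blue d quarks.

By Jensen's inequality, the part $c>0$ of the integral is at least $(\eta+d)^{3/2}$, strictly so if $d>0$. The part $c<0$ is positive if $\eta>0$. Homogeneity and continuity then bound (2.6) below by a positive multiple of $\ell^3$. But $\mu_e^3=O(\ell^6)$, contradicting (2.2). Thus $\Delta>0$ at $\mu_*$, and (2.3) is the gap equation there.

At this state the paired quarks contribute $3N$ to each of $n_u$ and $n_d$. If $\delta\le0$, the quark charge is positive while $\mu_e\le0$, which is impossible. So $\delta>0$, and the only unpaired quarks are blue d quarks with $P_\delta^2=\delta(2M+\delta)$. Equation (2.2) becomes

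$$N=\tfrac13P_\delta^3+(2\delta+\gamma P_\delta^3)^3 .$$

The right side increases with $\delta$, which proves (2.4).

### 2.2 Bound on the couplings

Put $x=\Delta/M$ and $L=\Lambda/M$, and write $I=M^2\mathcal I(x,L)$ and $N=M^3\mathcal N(x,L)$. Let $\bar M$ and $\bar H$ be any upper bounds for $M$ and $H$ at the state of (A), and let $\bar L=\Lambda/\bar M$.

**(B)** *Whatever the value of $G_V$, a stable crossover requires*

$$\frac{\pi^2}{4\bar H}<2\int_0^\Lambda\sqrt{p^2+\bar M^2}\,dp. \tag{2.7}$$

*Suppose also that $\pi^2/4\bar H>\Lambda\sqrt{\Lambda^2+\bar M^2}$, and define $\bar x$ by $I(\bar M,\bar x\bar M)=\pi^2/4\bar H$. Then it requires*

$$G_V\ge\frac{3\pi^2}{4\bar M^2}\,\inf_{0<x\le\bar x}\frac{\big[\mathcal N(x,\bar L)-\frac13(2x+x^2)^{3/2}\big]^{1/3}-2x}{(2x+x^2)^{3/2}} . \tag{2.8}$$

At $\nu=M$ we have $1/R_-+1/R_+<2E/p^2$, which gives (2.7). Applying the same inequality only to the range $p>M\bar L$ gives

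$$I(M,xM)\le\max\Big\{I(\bar M,x\bar M),\ \Lambda\sqrt{\Lambda^2+\bar M^2}\Big\}.$$

Since $I$ decreases with $\Delta$, Eq. (2.3) forces $x\le\bar x$. Since $\mathcal N$ increases with $L$, Eq. (2.4) implies

$$\frac{\mathcal N(x,\bar L)}{x^{3/2}}\le F(x)\equiv\frac{(2+x)^{3/2}}3+x^{3/2}\Big[2+\gamma\bar M^2\sqrt x\,(2+x)^{3/2}\Big]^3. \tag{2.9}$$

Solving for $\gamma$ gives (2.8).

Both $\bar M$ and $\bar H$ follow from a bound on $\phi_s$. Define

$$\Phi(M)=\frac{3M}{\pi^2}\int_0^\Lambda\frac{p^2dp}{E}=\frac{3M}{2\pi^2}\Big[\Lambda\sqrt{\Lambda^2+M^2}-M^2\,\mathrm{arsinh}\frac\Lambda M\Big].$$

At the state of (A), $\phi_s=\Phi(M_s)$ and

$$0<\phi\le\Phi(M)-\frac M{\pi^2}\int_0^\Lambda\frac{p^2}{E}(2-c_--c_+)\,dp\le\Phi(M). \tag{2.10}$$

The function $\Phi$ increases, while $\Phi(M)/M$ decreases. So if $M\le\alpha+\beta\Phi(M)$ with $\alpha,\beta>0$, any $\bar M$ satisfying $\bar M\ge\alpha+\beta\Phi(\bar M)$ is an upper bound for $M$.

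In particular, if $\phi_s$ does not exceed its vacuum value, we may use the vacuum values of $M$ and $H$. Equation (2.7) is then the condition for a bound diquark in the vacuum [12]. *In that case no vector coupling can give a stable crossover unless the diquark is bound.* The numerical bounds below do not rely on this assumption about $\phi_s$.

### 2.3 Without the chiral-diquark term

We now take the parameters of Refs. [1,2]. In units $\Lambda=602.3\ \mathrm{MeV}=1$, they are

$$G_S=1.835,\quad K=12.36,\quad G_D=0.95G_S,\quad m=0.00913,\quad m_s=0.2336.$$

**(C)** *For these parameters a stable crossover requires $G_V>15G_S$ if $K'=0$, and $K'>0.7K$ if $G_V\le G_S$.*

The numbers in the proof are values of the closed expressions displayed. We first collect three estimates, valid for $K'\le K$.

*Masses.* We start from the trivial bounds $\phi_s\le1/\pi^2$ and $s\le4/3\pi^2$, and use (2.1) three times.

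1. Since $\Phi(0.7)=0.06968$, we have $M<0.7$.
2. Hence $M_s\le0.4101+7.34\,\Phi(M_s)$. Since $\Phi(1.01)=0.08126$, we get $M_s<1.01$ and $\phi_s<0.0813$.
3. Hence $M\le m+9.35\,\phi$. Since $\Phi(0.625)=0.06567$, we get $M<0.625$.

We may therefore take

$$\bar M=0.625,\qquad \bar H=1.74325+0.25122\,K'/K. \tag{2.11}$$

These values satisfy the additional hypothesis of (B).

*Upper bound on $\mathcal I$.* Measure momenta in units of $M$ and substitute $p^2=q^2-x^2-x^2/q^2$. With $a=\sqrt{1+q^2}$ and $y=x^2a^2/q^4$, one finds $R_\pm=a\pm E/a$ and $R_+R_-=q^2+x^2/q^2$. Thus

$$\mathcal I=2\int_{q_0}^{q_L}a\sqrt{1-y}\,dq,\qquad \mathcal N=2x^2\int_{q_0}^{q_L}\frac a{q^2}\sqrt{1-y}\,dq, \tag{2.12}$$

where $q_0$ and $q_L$ correspond to $p=0$ and $p=L$. Put $w=a/q$. From $\sqrt{1-y}\le1-y/2-y^2/8$ we obtain

$$\mathcal I\le\Big[qa+(1-x^2)\,\mathrm{arsinh}\,q+x^2\Big(w+\frac{w^3}3\Big)+\frac{x^4w^7}{28}\Big]_{q_0}^{q_L}. \tag{2.13}$$

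*Lower bound on $\mathcal N$.* Put $u^2=q^{-2}+\frac12$ and $u_L^2=L^{-2}+\frac12$. Since $y\le x^2u^4$ and $q_L\ge L$,

$$\mathcal N\ge2x^2\int_{u_L}^{1/\sqrt x}J(u)\sqrt{1-x^2u^4}\,du,\qquad J=\frac{u\sqrt{u^2+1/2}}{u^2-1/2}\ge1+\frac3{4u^2}.$$

For the part $1+3/4u^2$ of $J$ we use the beta integrals

$$\int_0^1\sqrt{1-t^4}\,dt=0.87402,\qquad\int_0^1\frac{1-\sqrt{1-t^4}}{t^2}\,dt=0.19814.$$

We keep the remainder $J-1-3/4u^2$ only up to $w=3/2$, and call its integral $r$. It is elementary, because $J$ has the primitive $w-\mathrm{artanh}(1/w)$. On this range the square root exceeds $0.969$ for $x\le0.14$. Hence

$$\mathcal N/x^{3/2}\ge1.748+C\sqrt x-1.8x,\qquad C=2\Big(0.969\,r-u_L+\frac3{4u_L}\Big). \tag{2.14}$$

For $L=8/5$ we have $r=0.1581$ and $C>0$. For $L=5/3$ we have $r=0.1756$ and $C>0.1$.

Now let $K'=0$ and $G_V\le15G_S$. At $x=0.072$, Eq. (2.13) gives $I(\bar M,x\bar M)<1.408$, whereas $\pi^2/4\bar H>1.415$. Thus $\bar x<0.072$. On this range $F(x)\le F(0.072)<1.606$, while (2.14) exceeds $1.618$. This contradicts (2.9) and proves the first half of (C).

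### 2.4 With both the vector and chiral-diquark terms

Let $G_V\le G_S$ and $K'\le0.7K$. For $x\le0.13$ we have $F(x)<1.476$, while (2.14) is at least $1.514$. The state of (A) therefore has $x>0.13$.

This lets us improve $\bar M$. The quantity $2-c_--c_+$ increases with $\Delta$ and is at least $c_+-c_-$, so we may estimate it at $x=0.13$. Use (2.12) with $a\ge E$ and $y\le q_0^2/q^2$. The integral in (2.10) is then at least

$$2x^2M^2\Big(\frac{\pi}{4q_0}-\frac58\Big)>0.05M^2\qquad(x=0.13,\ q_0=0.37246).$$

Hence $M\le m+9.35\,[\Phi(M)-0.05M^3/\pi^2]$. The right side divided by $M$ is decreasing. At $M=0.6$, where $\Phi=0.06420$, the right side is $0.5992$. We may thus take $\bar M=0.6$ and $\bar L=5/3$.

At $x=0.14$, Eq. (2.13) now gives

$$I(\bar M,x\bar M)\le0.36\,(4.5622-0.9963)<1.284,$$

whereas $\pi^2/4\bar H>1.285$. So $\bar x<0.14$. On this range $F(x)\le F(0.14)<1.532$, while (2.14) exceeds $1.533$. This again contradicts (2.9), and (C) is proved.

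Consequently, for $G_V/G_S=0.5$ and $0.55<K'/K\le0.7$, a continuous two-flavor passage to the gapped BCS phase contains states with $m_8^2<0$. This range was reported to be free of instability in Ref. [2]. The unstable interval may be narrow, and it need not show up in the mass of gluons 4–7, which is the diagnostic used in Ref. [5].

## 3. Sharpness for a weakly bound diquark

Let the vacuum diquark have mass $2M_0-B$, and put $\kappa^2=M_0B$. We take $\kappa\to0$ at fixed $\lambda=G_V\kappa^2>0$, with $\mu-M_0=O(\kappa)$. The momenta are then $O(\kappa)$, and the shifts of $M$ and $H$ are $O(\kappa^3)$ and drop out.

Put $(\eta,h,d)=2M_0(\nu-M,\delta,\Delta)$ and

$$\xi=p^2-\eta,\qquad R=\sqrt{\xi^2+d^2},\qquad P_{d}^2=(\eta+h)_+,\qquad P_u^2=(\eta-h)_+ .$$

Subtracting the bound-state equation from the gap equation, we have at leading order

$$\int_0^\infty\Big[1-\frac{p^2\theta(R-h)}R\Big]dp=k\equiv\frac{\pi\kappa}2,\qquad N=\int_0^\infty p^2\Big(1-\frac\xi R\Big)\theta(R-h)\,dp, \tag{3.1}$$

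$$n_u=3N+P_u^3,\qquad Y\equiv n_d-n_u=P_d^3-P_u^3+6\int_0^\infty p^2\theta(h-R)\,dp .$$

The term $2\delta=O(\kappa^2)$ is negligible in (2.2). Therefore $\mu_e=\gamma Y$ and

$$n_u=Y+3\gamma^3Y^3,\qquad \mu-M_0=\gamma\big(\tfrac53Y+3\gamma^3Y^3\big). \tag{3.2}$$

At $\eta=0$ and $h\le d$, the integrals (3.1) give $3N=\varpi d^{3/2}$ and $\sqrt d=\varpi\kappa$, where $\varpi=\Gamma(1/4)^2/4\sqrt\pi=1.8541$. With vacuum values for $\bar M$ and $\bar H$, the bound (2.8) thus reduces to $\lambda\ge\lambda_c$, where

$$\lambda_c=\frac{3\pi^2}{4\varpi^2}\Big(\frac{\varpi-1}3\Big)^{1/3}=1.417 . \tag{3.3}$$

**(D)** *In the limiting theory (3.1)–(3.2), the homogeneous ground state is unique and continuous for all $\mu>M_0$. If $\lambda>\lambda_c$, the squared Meissner masses of gluons 4–8 are positive at every density. If $\lambda<\lambda_c$, then $m_8^2<0$ at some densities.*

We shall use the known mean-field solution for symmetric matter at $k=0$ [13]. Its chemical potential is $0.5906E_F$ and its gap is $0.6864E_F$. In our notation, $\eta=0.8604\,d$ and $(3N)^{2/3}=2.313\,d$.

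### 3.1 Absence of a first-order transition

Equation (3.2) fixes both densities as continuous increasing functions of $\mu$. At these densities the ground state minimizes

$$\varepsilon(d^2)=\max_{\eta,h}\Big[\omega+\frac{\eta(n_u+n_d)+hY}6\Big],$$

$$\omega=-\frac{kd^2}2-\int_0^\infty\Big\{p^2\big[\max(R,h)+\tfrac12\max(|\xi|,h)-\tfrac32\xi\big]-\frac{d^2}2\Big\}dp .$$

We show that $\varepsilon$ is strictly convex. The idea that neutrality can stabilize gapless pairing in this way is due to Ref. [14].

Let $\varrho(\xi)=\frac12(\eta+\xi)_+^{1/2}$ and $X=\sqrt{h^2-d^2}$. Along the line $(d^2+2\tau,\ \eta-b\tau,\ h+b'\tau)$, the second derivative of $\omega$ is

$$Q=\int_{R>h}\varrho\,\frac{1+2b\xi-b^2d^2}{R^3}\,d\xi-\frac hX\sum_\pm\varrho(\pm X)\Big(\frac{1\pm bX}h-b'\Big)^2-\frac12\sum_\pm\varrho(\pm h)(b\mp b')^2 .$$

The middle term occurs only in gapless states. Because $\varepsilon$ is a maximum over $\eta$ and $h$, we have $4\varepsilon''\ge Q$ for any choice of $b,b'$. There are three cases.

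*Gapped states.* The choice $b=b'=0$ gives $Q>0$.

*One gapless surface, $X\ge|\eta|$.* Choose $b=b'=1/(h-X)$. Both sums vanish, and the numerator in the integral equals $2b(\xi-X)>0$.

*Two gapless surfaces, $0<X<\eta$.* Take $b=0$ and maximize over $b'$. With $W(\xi)=\varrho(\xi)+\varrho(-\xi)$, this gives

$$hQ=\frac{\langle W\rangle}{h+X}-\Big[\frac X{W(X)}+\frac{2h}{W(h)}\Big]^{-1},$$

where the average is uniform in $c=\xi/R\in[X/h,1]$.

We have $W\ge\sqrt{\eta/2}$ everywhere and $W\le\sqrt\eta$ on $[0,\eta]$. If $h>\eta$, then $\xi\ge ch$ also gives $W(\xi)\ge\sqrt c\,W(h)$. In all cases $\langle W\rangle\ge\frac23W_*$, where $W_*=\max\{W(X),W(h)\}$. Since $h>X$,

$$hQ\ge W_*\Big[\frac2{3(h+X)}-\frac1{X+2h}\Big]>0 .$$

The derivative $\varepsilon'$ is continuous across the borders between these cases, and $\varepsilon$ grows like $d^4$ at large $d$. The minimum is therefore unique and varies continuously with $\mu$.

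The two ends of this path are easily located. If $\eta\ge0$ and $\ell^2=\max(\eta,h,d)$, then $n_d\ge\ell^3$, while the minimum condition requires $k\le\mathrm{const}\cdot\ell$. So $\eta<0$ at small $Y$. At large $Y$, both $Y/n_u$ and $k^3/n_u$ tend to zero. The state then approaches the symmetric $k=0$ solution, which is gapped and has $\eta>0$.

### 3.2 Crossing of $\eta=0$

By (3.2),

$$\lambda=\frac{3k^2}{Y}\Big(\frac{n_u-Y}3\Big)^{1/3}.$$

Set $\eta=0$ and use units $d=1$. For $h\le1$ we have $Y=h^{3/2}$, so $\lambda\ge\lambda_c$, with equality only at $h=1$.

For $h>1$, let $P$ be the gapless momentum. Then

$$n_u\le\varpi,\qquad Y\ge1+2P^3,\qquad k\le\frac{\pi}{2\varpi}(1+0.4P^3).$$

The condition $n_u>Y$ gives $P^3<0.43$. Hence $(1+0.4P^3)^2\le1+2P^3$, and $\lambda\le\lambda_c$.

For $\lambda<\lambda_c$, the path cannot cross $\eta=0$ in a gapped state. It must meet the singularity (2.5), which proves the last assertion of (D).

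For $\lambda>\lambda_c$, every crossing has $h<d$ and $n_u>\varpi Y$. Since $n_u/Y$ increases with $\mu$, the inequality $n_u>\varpi Y$ holds at all densities beyond the first crossing.

### 3.3 Positivity of the Meissner masses

In this limit each squared mass is a diamagnetic density term minus a paramagnetic term. For gluons 4–7 the latter connects blue quarks to paired quarks, with coherence factors $(1\pm\xi/R)/2$ and energy denominators $R\mp\xi$. Let $t(z)=\mathrm{sgn}(z)\,\theta(|z|-h)$. Up to positive factors, the squared masses are

$$S_8=\int_0^\infty\Big\{p^2\Big[1-\frac{\xi\,t(R)}R\Big]-\frac23p^4t'(R)\Big\}dp,$$

$$S_4=\int_0^\infty\Big\{p^2\Big[2-\frac{\xi\,t(R)}R-t(\xi)\Big]-\frac{4p^4}{3d^2}\Big[\frac{R^2+\xi^2}R\,t(R)-2\xi\,t(\xi)\Big]\Big\}dp. \tag{3.4}$$

Set $d=1$. In a gapped state $S_8=N>0$. An integration by parts gives

$$S_4=D_0+f(P_u)+f(P_d), \tag{3.5}$$

$$D_0=\int_0^\infty p^2(R-\xi)^2\frac\xi R\,dp,\qquad f(P)=P^3\Big[\frac13-\frac8{21}P^2\Big(P^2-\frac75\eta\Big)\Big].$$

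*The region $\eta\le0$.* Here we prove the positivity found in Refs. [10,11]. In a gapless state put $P^2=\eta+X\le X$. Two integrations by parts give

$$3S_8=\int_X^\infty\frac1R\,\frac{d}{d\xi}\frac{(\xi+\eta)^{3/2}}\xi\,d\xi>0 .$$

For $S_4$, write $A=P_d>P$ and $e=A^2-P^2=h-X$. Using $e(2X+e)=1$ and $P^2\le X$, we find

$$\begin{aligned}6\,\partial_hS_4&=3(A+P)-8A^3h+4P^3\frac{h^2+X^2}X\\&\le-(A-P)\Big\{2X(A-P)^2+e\big[4A^2+(A-P)^2\big]\Big\}<0 .\end{aligned}$$

As $h\to\infty$, the range $p<P$ of (3.4) contributes $2P^3/3$. The range $P<p<A$ contributes $-2P^3/3+O(h^{-1/2})$, and the rest is $O(h^{-1/2})$. So $S_4$ decreases to zero, and it is positive in every gapless state.

In the gapped range, $\partial_hS_4=\frac12P_d(1-\frac83P_d^2h)$ changes sign at most once, from positive to negative. At one end of that range $S_4=D_0>0$, and we have just shown positivity at the other. Thus $S_4>0$ throughout.

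*The region $\eta>0$, for $\lambda>\lambda_c$.* Consider a state on the path with $h\le1$. The first integral in (3.1) has $\eta$-derivative $-\frac12\int dp/R$, so $k>0$ implies $\eta<0.861$.

The integral in (2.6) equals $3N$, and it shows that $N$ and $(3N)^{2/3}$ are convex in $\eta$. The tangent at $\eta=0$ and the chord to the $k=0$ solution give

$$N\ge0.618+0.423\eta,\qquad 3N\le\varpi(1+0.62\eta)^{3/2}.$$

The inequality $n_u>\varpi Y$ then implies

$$P_d^3-1.54P_u^3<(1+0.62\eta)^{3/2}.$$

If $P_d^2>1+0.7\eta$, this would require $1.54P_u^3>0.12\eta$. But in that case $P_u^2\le(1.3\eta-1)_+$, so $1.54P_u^3$ is zero for $\eta\le0.76$ and less than $0.07$ otherwise. Hence

$$P_d^2\le1+0.7\eta,\qquad\text{that is,}\qquad h\le1-0.3\eta . \tag{3.6}$$

By continuity the path never reaches $h=1$ with $\eta>0$. It remains gapped, and $S_8>0$.

To evaluate $D_0$, let $J_j=\int_0^\infty p^{2j}dp/R$, with power divergences dropped. Then $J_1=-k$ and $J_2=-N-\eta k$. Integrating $d(p^{2j+1}R)$ gives

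$$(2j+3)J_{j+2}=4(j+1)\eta J_{j+1}-(2j+1)(1+\eta^2)J_j .$$

In the same sense $D_0=\int p^2(2\xi^3+\xi)\,dp/R$. Using also $k\le\pi/2\varpi$, we obtain

$$D_0=\Big(\frac37-\frac{16\eta^2}{35}\Big)N-\frac{4\eta k}{35}\ge\Big(\frac37-\frac{16\eta^2}{35}\Big)(0.618+0.423\eta)-0.097\eta .$$

The last expression is concave. Its endpoint values show that it exceeds $0.2$ on $[0,0.51]$ and is positive on $[0,0.861]$.

Finally, $f(P_u)\ge0$ because $P_u^2\le\eta$, and (3.6) gives

$$f(P_d)\ge P_d^3\big(0.186\,\eta^2-\tfrac1{21}\big).$$

This exceeds $-0.08$ for $\eta\le0.51$ and is positive for larger $\eta$. Thus $S_4>0$ by (3.5), which completes the proof of (D).

## 4. Summary

To pass continuously and stably from the vacuum to the gapped BCS phase, neutral quark matter must cross $\nu=M$ with $\delta\le\Delta$. The gap equation and neutrality turn this requirement into the bounds (2.7) and (2.8).

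The bounds show that the anomaly and vector couplings play different roles. The anomaly term deepens the binding of the diquark. The vector interaction can compensate for weak binding, but the required coupling diverges as $1.417/(M_0B)$. For the standard parameters, $G_V\le15G_S$ is insufficient when $K'=0$, and $K'\le0.7K$ is insufficient when $G_V\le G_S$.

The necessary conditions hold within the mean-field scheme of Refs. [1,2], before a strange Fermi sea forms. Imposing color neutrality would change the charge balance in (2.4), and hence the numerical thresholds. Sufficiency has been shown only for the leading-order weak-binding theory, in which the quark mass stays at its vacuum value. We have not determined the positions of the critical points at finite temperature.

## References

1. T. Kunihiro and Z. Zhang, arXiv:1112.0075.
2. Z. Zhang and T. Kunihiro, arXiv:1102.3263.
3. M. Kitazawa, T. Koide, T. Kunihiro and Y. Nemoto, hep-ph/0207255.
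4. Z. Zhang, K. Fukushima and T. Kunihiro, arXiv:0808.3371.
5. Z. Zhang and T. Kunihiro, arXiv:0904.1062.
6. H. Abuki, G. Baym, T. Hatsuda and N. Yamamoto, arXiv:1003.0408; H. Basler and M. Buballa, arXiv:1007.5198.
7. H. Gholami, M. Hofmann and M. Buballa, arXiv:2608.27677.
8. M. Huang and I. A. Shovkovy, Phys. Rev. D **70** (2004), 094030.
9. D. T. Son and M. A. Stephanov, cond-mat/0507586.
10. M. Kitazawa, D. H. Rischke and I. A. Shovkovy, hep-ph/0602065. For the nonrelativistic case, see E. Gubankova, A. Schmitt and F. Wilczek, cond-mat/0603603.
11. G. Sun, L. He and P. Zhuang, hep-ph/0703159.
12. Y. Nishida and H. Abuki, hep-ph/0504083; M. Kitazawa, D. H. Rischke and I. A. Shovkovy, arXiv:0709.2235.
13. M. Marini, F. Pistolesi and G. C. Strinati, Eur. Phys. J. B **1** (1998), 151; T. Papenbrock and G. F. Bertsch, Phys. Rev. C **59** (1999), 2052.
14. I. Shovkovy and M. Huang, Phys. Lett. B **564** (2003), 205.
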